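\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{BFGS Does Not Accelerate, and Can Be Slower than Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nesterov's method differs from the heavy-ball method by a multiple of the difference of two consecutive gradients, and this ``gradient correction'' is what lets it accelerate beyond quadratic functions. Quasi-Newton methods are built entirely from such differences, and on quadratics they attain the accelerated rate without any tuning. We show that this does not carry over to general convex functions. On smooth strongly convex functions with condition number $\kappa$, the BFGS method with exact line search and its usual initialization needs $\Omega(\kappa^{3/2}\log(1/\epsilon))$ iterations in the worst case. It is therefore slower than gradient descent by a factor $\sqrt\kappa$, and slower than Nesterov's method by a factor $\kappa$. The bound also holds for the DFP method and under the standard initial rescaling, and all steps in the example satisfy the Wolfe conditions. The proof writes BFGS as an exchange rule on a set of vectors, which allows long runs to be computed by hand. Finally, a two-dimensional example shows that, with exact line search, no method obeying the secant equation improves on the $O(1/k)$ rate for smooth convex functions. This includes limited-memory BFGS.
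\end{abstract}

\section{Introduction}

Much of the optimization software used in statistics and machine learning sees its objective only through values and gradients. The best methods of this kind gain their speed by reusing old gradients, and they fall into two families. Momentum methods come with a sharp worst-case theory. Quasi-Newton methods are the default in many numerical libraries, but their worst-case behavior is far less well understood.

The problem throughout is
\[
\min_{x\in\R^n} f(x),
\]
where $f$ is $\mu$-strongly convex with an $L$-Lipschitz gradient. We write $\kappa=L/\mu$, and for a sequence of iterates we put
\[
g_k=\nabla f(x_k),\qquad s_k=x_{k+1}-x_k,\qquad y_k=g_{k+1}-g_k .
\]
Gradient descent reduces the error by a factor $\epsilon$ in $O(\kappa\log(1/\epsilon))$ iterations. Nesterov's method \cite{Nes83,Nes04} can be written as
\begin{equation}\label{eq:nag}
s_k=\beta s_{k-1}-\frac1L g_k-\frac{\beta}{L}\,y_{k-1},\qquad \beta=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}.
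\end{equation}
It needs only $O(\sqrt\kappa\log(1/\epsilon))$ iterations, which is optimal in high dimension \cite{NY83}.

The method of Broyden, Fletcher, Goldfarb and Shanno (BFGS; see \cite{NW06}) keeps a positive definite matrix $B_k$ and iterates
\begin{equation}\label{eq:bfgs}
s_k=-\alpha_kB_k^{-1}g_k,\qquad
B_{k+1}=B_k-\frac{B_ks_ks_k^\top B_k}{s_k^\top B_ks_k}+\frac{y_ky_k^\top}{\ip{y_k}{s_k}} .
\end{equation}
It is usually started from $B_0=I$. Often $B_0$ is replaced by $(\|y_0\|^2/\ip{y_0}{s_0})I$ just before the first update, which is the \emph{Shanno--Phua scaling} \cite{SP78}. The step size $\alpha_k$ is chosen by exact line search, or more generally so that the \emph{Wolfe conditions} hold with constants $0<\eta_1<\eta_2<1$:
\begin{equation}\label{eq:wolfe}
f(x_{k+1})\le f(x_k)+\eta_1\ip{g_k}{s_k},\qquad \ip{g_{k+1}}{s_k}\ge\eta_2\ip{g_k}{s_k}.
\end{equation}

\subsection{Gradient Differences: Useful but Not Sufficient}

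Without its last term, \eqref{eq:nag} is the heavy-ball method. Shi, Du, Jordan and Su \cite{SDJS18} called that term the \emph{gradient correction}. They showed that in a high-resolution differential equation it becomes a Hessian-driven damping, and they traced the acceleration of Nesterov's method to it. Their account suggests that acceleration comes from the curvature information contained in $y_{k-1}$.

If so, BFGS should be well placed to accelerate. It uses all the differences $y_0,\dots,y_{k-1}$, and it adapts their weights to the function. On a quadratic, with exact line search and $B_0=I$, it coincides with the conjugate gradient method, which is at least as fast as \eqref{eq:nag}. Yet beyond quadratics, the known guarantees for BFGS are at best those of gradient descent, until a superlinear phase begins at a time that depends on the dimension or on higher derivatives. One may ask whether this is a weakness of the analysis. We show that it is a property of the method.

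\subsection{Overview of Contributions}

The table lists worst-case iteration counts in high dimension, up to the factor $\log(1/\epsilon)$.

\begin{center}
\begin{tabular}{lcc}
\toprule
Method & Quadratic $f$ & General $f$\\
\midrule
Gradient descent with step size $1/L$ & $\kappa$ & $\kappa$\\
Nesterov's method & $\sqrt\kappa$ & $\sqrt\kappa$\\
BFGS with exact line search, $B_0=I$ & $\sqrt\kappa$ & at least $\kappa^{3/2}$ (Theorem~\ref{thm:main})\\
\bottomrule
\end{tabular}
\end{center}

\begin{itemize}
\item \textbf{BFGS can be slower than gradient descent.} Theorem~\ref{thm:main} gives strongly convex functions on which the error of BFGS decays no faster than $\exp(-Ck/\kappa^{3/2})$. The Shanno--Phua scaling does not change the run. All steps satisfy \eqref{eq:wolfe}, so no analysis based on the Wolfe conditions can give a better rate. In the other direction, a classical argument gives the dimension-free upper bound $O(\kappa^2\log(1/\epsilon))$ when $B_0$ is comparable to $\mu I$, as it is in the example (Theorem~\ref{thm:upper}).

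\item \textbf{The secant equation rules out the $O(1/k^2)$ rate.} Theorem~\ref{thm:plane} gives a smooth convex function of two variables on which all quasi-Newton methods with exact line search produce the same iterates, with error $\Omega(L\|x_0-x^\star\|^2/k)$. The result holds for any memory size and any scaling of the initial matrix.
\end{itemize}

\subsection{Related Work}

Global convergence of quasi-Newton methods on convex functions is due to Powell \cite{Pow71,Pow76}, whose trace and determinant argument was developed by Byrd and Nocedal \cite{BN89}. Explicit local rates were obtained in \cite{RN21,JM23}, and explicit global rates in \cite{JJM24a,JJM24b,Rod24}. Jiang and Mokhtari \cite{JM23b} attain an accelerated rate with a quasi-Newton method whose update is different from \eqref{eq:bfgs}.

On the negative side, Powell \cite{Pow84}, Dai \cite{Dai02} and Mascarenhas \cite{Mas04} constructed nonconvex functions on which conjugate gradient or quasi-Newton methods cycle. The example in Section~\ref{sec:plane} is a convex relative of their polygonal cycles. Powell \cite{Pow86} studied the effect of a poor initial matrix on quadratics with unit steps. Nemirovski and Yudin \cite{NY83} showed that classical nonlinear conjugate gradient formulas do not accelerate; see also \cite{DFST24}. We are not aware of an earlier lower bound that separates BFGS from gradient descent on strongly convex functions.

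For momentum methods, the heavy-ball method fails to accelerate with constant parameters \cite{LRP16,GTD25} and with predetermined nonnegative ones \cite{MZ26}. A threshold for the phase shift that such methods need is identified in \cite{PT26}. These results concern coefficients fixed in advance, whereas the coefficients of BFGS depend on its whole history.

Our proof uses three known tools. Factored forms of the BFGS update appear in \cite{BGG73,Pow87}. The strategy of choosing the run first and the function afterwards comes from performance estimation \cite{DT14,THG17}. Delaying a method by revealing mutually orthogonal gradients one at a time is the basis of the classical lower bounds \cite{NY83,Nes04}.

\subsection{Organization and Notation}

Section~\ref{sec:frame} describes how to construct runs of BFGS. Section~\ref{sec:strong} treats strongly convex functions, and Section~\ref{sec:plane} treats general secant methods on convex functions. Section~\ref{sec:ext} collects extensions, and Section~\ref{sec:disc} states what remains open.

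The class of convex functions on $\R^n$ with $L$-Lipschitz gradient is $\mathcal F^1_L(\R^n)$, and its $\mu$-strongly convex members form $\mathcal S^1_{\mu,L}(\R^n)$. A minimizer is denoted by $x^\star$, and $\|\cdot\|$ is the Euclidean norm. For a family of triples $(x_i,g_i,f_i)$ we write
\[
D_{ij}=f_i-f_j-\ip{g_j}{x_i-x_j}.
\]

\section{The Exchange Framework}\label{sec:frame}

We build a slow run in four steps. The function is produced only in the last one.

\subsection*{Step 1: Writing BFGS as an Exchange Rule}

A \emph{frame} of a positive definite matrix $B$ is a basis $v_1,\dots,v_n$ with $B=\sum_iv_iv_i^\top$. Recombining some of the vectors of a frame by an orthogonal matrix gives another frame of $B$.

\begin{lem}[Exchange rule]\label{lem:exchange}
Let $v_1,\dots,v_n$ be a frame of $B_k$, and let $g_k$ be a nonzero multiple of $v_1$. Given $\sigma_k>0$, define $s_k$ by
\begin{equation}\label{eq:step}
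\ip{g_k}{s_k}=-\sigma_k,\qquad \ip{v_i}{s_k}=0\quad(2\le i\le n).
\end{equation}
Then $s_k$ is a positive multiple of $-B_k^{-1}g_k$. If $g_{k+1}\in\operatorname{span}(v_2,\dots,v_n)$, then $\ip{g_{k+1}}{s_k}=0$, and $y_k/\sqrt{\sigma_k},v_2,\dots,v_n$ is a frame of the matrix $B_{k+1}$ in \eqref{eq:bfgs}.
\end{lem}

\begin{proof}
Let $V$ have columns $v_i$, and write $g_k=\theta v_1$. Then $V^\top B_k^{-1}g_k=V^{-1}g_k=(\theta,0,\dots,0)^\top$. So $B_k^{-1}g_k$ is orthogonal to $v_2,\dots,v_n$, and $g_k^\top B_k^{-1}g_k=\theta^2$. This proves the first claim. It also shows that the matrix subtracted in \eqref{eq:bfgs} is $g_kg_k^\top/\theta^2=v_1v_1^\top$. If $g_{k+1}$ lies in the stated span, it is orthogonal to $s_k$, so $\ip{y_k}{s_k}=\sigma_k$. In particular, $y_k$ lies outside that span.
\end{proof}

\subsection*{Step 2: Prescribing the Gradients}

A \emph{schedule} is a list of vectors $g_0,\dots,g_T$ with $g_T=0$, together with positive numbers $\sigma_0,\dots,\sigma_{T-1}$. It is \emph{admissible} if, starting from $B_0=I$, both hypotheses of Lemma~\ref{lem:exchange} hold at every step for a suitable frame. An admissible schedule determines the steps $s_k$ through \eqref{eq:step}. We then define
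\begin{equation}\label{eq:data}
x_0=0,\qquad x_{k+1}=x_k+s_k,\qquad f_T=0,\qquad f_k=f_{k+1}+\sigma_k/4 .
\end{equation}

\subsection*{Step 3: Comparing Gradients with Steps}

The \emph{descent rate} of a vector $v$ at step $k$ is
\[
[v]_k=-\ip{v}{s_k}/\sigma_k .
\]
It is linear in $v$, and $[g_k]_k=1$. By \eqref{eq:data},
\begin{equation}\label{eq:D}
D_{ij}=\sum_{j\le k<i}\sigma_k\Big([g_j]_k-\frac14\Big)\quad(i>j),\qquad
D_{ij}=\sum_{i\le k<j}\sigma_k\Big(\frac14-[g_j]_k\Big)\quad(i<j).
\end{equation}
Convexity thus asks that past gradients have large descent rates and that future gradients have small ones.

\subsection*{Step 4: Recovering the Function}

We use the interpolation theorem of Taylor, Hendrickx and Glineur \cite[Theorem~4]{THG17}. For $0\le\mu<L$, a finite family $(x_i,g_i,f_i)$ satisfies $f(x_i)=f_i$ and $\nabla f(x_i)=g_i$ for some $f\in\mathcal S^1_{\mu,L}$ if and only if, for all $i$ and $j$,
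\begin{equation}\label{eq:thg}
D_{ij}\ge\frac{1}{2(1-\mu/L)}\Big(\frac1L\|g_i-g_j\|^2+\mu\|x_i-x_j\|^2-\frac{2\mu}{L}\ip{g_i-g_j}{x_i-x_j}\Big).
\end{equation}

\begin{prop}\label{prop:realize}
Let $0<\mu\le L/2$, and suppose that an admissible schedule satisfies
\begin{equation}\label{eq:suff}
D_{ij}\ge\frac1L\|g_i-g_j\|^2+\mu\|x_i-x_j\|^2\qquad\text{for all } i,j.
\end{equation}
Then there is $f\in\mathcal S^1_{\mu,L}(\R^n)$ on which BFGS, with $B_0=I$ and exact line search, generates $x_0,\dots,x_T=x^\star$, with $f(x_k)=f_k$. Every step satisfies \eqref{eq:wolfe} for all $\eta_1\le1/4$ and all $\eta_2$.
\end{prop}

\begin{proof}
We have $\ip{g_i-g_j}{x_i-x_j}=D_{ij}+D_{ji}\ge0$, so \eqref{eq:suff} implies \eqref{eq:thg}. Let $f$ interpolate the data, and suppose that BFGS has reached $x_k$ and $B_k$. By Lemma~\ref{lem:exchange} it searches along $s_k$, and the derivative of $f$ in that direction vanishes at $x_{k+1}$. By strong convexity, $x_{k+1}$ is the only minimizer on the line. The Wolfe conditions follow from $f_{k+1}=f_k+\ip{g_k}{s_k}/4$ and $\ip{g_{k+1}}{s_k}=0$.
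\end{proof}

\section{BFGS for Strongly Convex Functions}\label{sec:strong}

\subsection{The Lower Bound}

\begin{thm}[Slow convergence of BFGS]\label{thm:main}
There are absolute constants $\mu_0,\kappa_0,C>0$ with the following property. For every $\kappa\ge\kappa_0$ and every integer $N\ge1$, there is a function $f\in\mathcal S^1_{\mu_0,\kappa\mu_0}(\R^n)$, with $n\le N+C\kappa^{3/2}$, on which BFGS with $x_0=0$, $B_0=I$ and exact line search satisfies
\[
f(x_k)-f(x^\star)\ \ge\ \frac1{140}\exp\Big(-\frac{Ck}{\kappa^{3/2}}\Big)\big(f(x_0)-f(x^\star)\big),\qquad 0\le k\le N .
\]
The iterates are the same under the Shanno--Phua scaling. Every step satisfies \eqref{eq:wolfe} for all $\eta_1\le1/4$ and all $\eta_2$.
\end{thm}

In particular, reaching a relative error $\epsilon\le1/200$ can take $\Omega(\kappa^{3/2}\log(1/\epsilon))$ iterations. No effort has been made to optimize the constants.

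We now describe the schedule. Fix integers $K\ge2$ and $R\ge1$, and set
\[
P=K^2,\qquad u=K^{-2},\qquad t=4u .
\]
The schedule consists of $R$ \emph{stages}, which lie in mutually orthogonal subspaces whose sum is $\R^n$. Stage $r$, for $0\le r<R$, is a copy of stage $0$ in which the gradients are multiplied by $2^{-r}$, and $u$, $t$ and all the $\sigma_k$ are multiplied by $4^{-r}$. After the last stage comes $g_T=0$. It remains to describe stage $0$.

Its subspace is an orthogonal sum of \emph{blocks} $E\oplus F_1\oplus\dots\oplus F_P$, where $\dim E=3$ and $\dim F_p=K+1$. Let $a_0,b_0,c_0$ be an orthonormal basis of $E$, and let $\nu_1=2(b_0-c_0)$. Define the weights
\[
\omega_1=\dots=\omega_K=\frac1{3K},\qquad\omega_{K+1}=\omega_{K+2}=\frac13,
\]
and fix an orthogonal matrix $Q$ of order $K+2$ with first column $(\sqrt{\omega_l})_l$. Given $\nu_p$ and an orthonormal basis $e_2,\dots,e_{K+2}$ of $F_p$, put
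\[
h_{p,l}=\nu_p+\sqrt{t/\omega_l}\,\sum_{j\ge2}Q_{lj}e_j,\qquad 1\le l\le K+2 .
\]
The vectors $\sqrt{\omega_l/t}\,h_{p,l}$ are an orthogonal recombination of $\nu_p/\sqrt t,e_2,\dots,e_{K+2}$. Writing $\Pi_p$ for the projection onto $F_p$, we therefore have
\begin{equation}\label{eq:split}
\sum_l\frac{\omega_l}{t}h_{p,l}h_{p,l}^\top=\frac{\nu_p\nu_p^\top}{t}+\Pi_p,\qquad
\sum_l\omega_lh_{p,l}=\nu_p,\qquad \|h_{p,l}-\nu_p\|^2\le\frac t{\omega_l}.
\end{equation}
Next let
\[
a_p=h_{p,K+1},\qquad b_p=\tfrac32h_{p,K+2},\qquad c_p=2(b_p-a_p),\qquad\nu_{p+1}=2(b_p-c_p).
\]
Equivalently,
\begin{equation}\label{eq:linear}
c_p=3h_{p,K+2}-2h_{p,K+1},\qquad \nu_{p+1}=4h_{p,K+1}-3h_{p,K+2}.
\end{equation}
In particular, $c_p-\nu_p$ and $\nu_{p+1}-\nu_p$ lie in $F_p$. The stage presents its gradients in the following order.

\begin{center}
\begin{tabular}{lll}
\toprule
Part & Gradients $g_k$ & Values of $\sigma_k$\\
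\midrule
Cycle $0$ & $a_0,\ b_0,\ c_0$ & $2,\ u,\ 72u$\\
Cycle $p=1,\dots,P$ & $h_{p,1},\dots,h_{p,K}$ & $u/K$ each\\
 & $a_p,\ b_p,\ c_p$ & $u,\ u,\ 72u$\\
Closing step & $\nu_{P+1}$ & $1$\\
\bottomrule
\end{tabular}
\end{center}

We name each step after its gradient, and we call the steps $h_{p,1},\dots,h_{p,K}$ \emph{decoys}. A stage has $m=K^2(K+3)+4$ steps. The $\sigma_k$ of a cycle $p\ge1$ sum to $75u$, and those of the whole stage sum to $78+73u<100$.

Two lemmas contain what is needed about this schedule. Call a difference $y_k$ \emph{retired} unless step $k$ is a step $a_p$ with $p\ge1$ or a step $b_p$ with $p\ge0$.

\begin{lem}[Admissibility]\label{lem:adm}
The schedule is admissible. The step $s_k$ is orthogonal to each of the following:
\begin{enumerate}
\item[(i)] $y_{k-1}$, and every retired $y_j$ with $j<k$;
\item[(ii)] the blocks of all later cycles and all later stages;
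\item[(iii)] the gradients that follow $g_k$ in its cycle, except $c_p$ when $g_k=a_p$ and $p\ge1$.
\end{enumerate}
\end{lem}

\begin{lem}[Interpolation estimates]\label{lem:est}
For $i\ne j$, let $S_{ij}$ be the sum of the $\sigma_k$ over $\min(i,j)\le k<\max(i,j)$. Then
\[
D_{ij}\ge\frac{S_{ij}}8,\qquad\|g_i-g_j\|^2\le6000K^2S_{ij},\qquad\|x_i-x_j\|^2\le15000\,S_{ij}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:est}, condition \eqref{eq:suff} holds with $\mu=\mu_0:=4\cdot10^{-6}$ and $L=10^5K^2$. Let $\kappa_0=10^{11}$, and take
\[
K=\big\lfloor\sqrt{\kappa\mu_0/10^5}\big\rfloor\ge2,\qquad R=\lfloor N/m\rfloor+1 .
\]
Then $L\le\kappa\mu_0$, $N<T=Rm$, and $n\le Rm\le N+m$. Lemma~\ref{lem:adm} and Proposition~\ref{prop:realize} provide the function and the claim about the Wolfe conditions.

The initial error is at most $\frac14\cdot100\cdot\frac43<34$. If step $k$ belongs to stage $r$, the closing step of that stage has not yet been completed, so $f(x_k)-f(x^\star)\ge4^{-r}/4$. Since $r\le k/m\le k/K^3$ and $K$ is of order $\sqrt\kappa$, the lower bound follows. Finally, $\|y_0\|^2=\|b_0-a_0\|^2=2=\ip{y_0}{s_0}$, so the Shanno--Phua scaling leaves $B_0$ unchanged.
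\end{proof}

\subsection{Analysis of the Schedule}

\begin{proof}[Proof of Lemma~\ref{lem:adm}]
We follow the frame through stage $0$; the other stages are identical up to scale. Start from an orthonormal frame adapted to the blocks and containing $a_0,b_0,c_0$. Cycle $0$ exchanges these three vectors in turn. The step $b_0$ inserts $(c_0-b_0)/\sqrt u=-\nu_1/\sqrt t$.

Suppose that at the start of cycle $p\ge1$ the frame consists of $\pm\nu_p/\sqrt t$, orthonormal bases of the blocks not yet used, and multiples of the differences retired so far. Recombine $\nu_p/\sqrt t$ and the basis of $F_p$ into the vectors $\sqrt{\omega_l/t}\,h_{p,l}$. The decoys and the steps $a_p$ and $b_p$ exchange these $K+2$ vectors in turn. The step $a_p$ inserts a multiple of $b_p-a_p=c_p/2$, and this is the vector that the step $c_p$ exchanges. The step $b_p$ inserts $(c_p-b_p)/\sqrt u=-\nu_{p+1}/\sqrt t$. So the frame has the same form at the start of the next cycle. The closing step exchanges $\nu_{P+1}/\sqrt t$.

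At each step, the next gradient lies in the span of the frame vectors that are not being exchanged. For the step $c_p$, the next gradient lies in $\R\nu_{p+1}+F_{p+1}$, or equals $\nu_{P+1}$. For every other step it is a multiple of one such frame vector, or it is zero. This proves admissibility. Each vector listed in (i)--(iii) lies in the same span, so \eqref{eq:step} gives the orthogonality.
\end{proof}

The proof of Lemma~\ref{lem:est} rests on the following description of the descent rates.

\begin{lem}[Descent rates]\label{lem:rates}
Fix a step $k$ in stage $r$, and write $[v]=[v]_k$.
\begin{enumerate}
\item[(a)] $[g_j]\ge1/2$ for all $j\le k$.
\item[(b)] $[g_j]\le0$ for all $j>k$, with two exceptions. If $g_k=a_p$ with $p\ge1$, or if $g_k=b_p$, then a gradient that comes after $c_p$ has rate at most $6$ or $3$, respectively.
\item[(c)] If step $k$ lies in cycle $p$ and $1\le q\le p$, then the rates $[h_{q,1}],\dots,[h_{q,K+2}]$ of stage $r$ differ by at most $2^{q-p}$. For every other cycle $q\ge1$ of any stage, these rates are all equal.
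\item[(d)] For $r'\le r$, the vectors $a_0,b_0,c_0$ of stage $r'$ have rates of absolute value at most $(3/2)^{r-r'+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\gamma_q=[c_q]$ and $\xi_q=[\nu_{q+1}]$.

\emph{The current cycle.} Suppose that step $k$ lies in cycle $p\ge1$. By Lemma~\ref{lem:adm}(i), those vectors of the chain $c_{p-1},h_{p,1},\dots,h_{p,K+1}$ that have been presented so far all have the same rate. If $g_k$ is a decoy or $a_p$, then the remaining $h_{p,l}$ have rate zero, by (iii). If $g_k=b_p$ then $[c_p]=0$, and if $g_k=c_p$ then $[\nu_{p+1}]=0$, both by (i). Together with $[g_k]=1$, \eqref{eq:linear} and $\nu_p=\sum_l\omega_lh_{p,l}$, this gives the following table.
\[
\begin{array}{l|cccc|cc}
g_k&[h_{p,K+1}]&[h_{p,K+2}]&[c_p]&[\nu_{p+1}]&\gamma_{p-1}&\xi_{p-1}\\\hline
h_{p,l}\ (l\le K)&0&0&0&0&1&l/(3K)\\
a_p&1&0&-2&4&1&2/3\\
b_p&1&2/3&0&2&1&8/9\\
c_p&1/2&2/3&1&0&1/2&5/9
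\end{array}
\]
For the three steps of cycle $0$, the rates of $(a_0,b_0,c_0)$ are $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$, so $[\nu_1]$ equals $0$, $2$ and $0$. For the closing step, $\gamma_P=\xi_P=1$. This verifies all four claims within the current cycle.

\emph{Later cycles.} A gradient that follows $c_p$ in the same stage equals $\nu_{p+1}$ or $\frac32\nu_{p+1}$, plus a vector in the blocks of later cycles. Its rate is therefore $[\nu_{p+1}]$ or $\frac32[\nu_{p+1}]$. Gradients of later stages have rate zero. This proves (b). It also proves (c) for later cycles, since $h_{q,l}-h_{q,l'}\in F_q$.

\emph{Earlier cycles of the same stage.} Suppose that cycle $q\ge1$ was completed before step $k$. Inverting \eqref{eq:linear} and using the retired differences, we find
\[
[h_{q,1}]=\dots=[h_{q,K+1}]=\frac{\gamma_q+\xi_q}2,\qquad[h_{q,K+2}]=\frac{2\gamma_q+\xi_q}3,\qquad[b_q]=\gamma_q+\frac{\xi_q}2 .
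\]
Since $[c_{q-1}]=[h_{q,1}]$ and $\nu_q=\sum_l\omega_lh_{q,l}$, it follows that
\begin{equation}\label{eq:back}
\gamma_{q-1}=\frac{\gamma_q+\xi_q}2,\qquad\xi_{q-1}=\frac{5\gamma_q+4\xi_q}9,\qquad\xi_{q-1}-\gamma_{q-1}=-\frac{\xi_q-\gamma_q}{18}.
\end{equation}
The starting pairs in the table, and the pair $(1,1)$ of the closing step, lie in the set
\[
\big\{(\gamma,\xi)\in[0,1]^2:\ \gamma\ge1/2,\ \gamma+\xi\ge1\big\}.
\]
The recursion \eqref{eq:back} preserves this set. Hence all gradients of cycle $q$ have rate at least $1/2$. In cycle $0$ we have $[c_0]=\gamma_0\in[\frac12,1]$ and $[a_0]=[b_0]=\gamma_0+\xi_0/2\in[\frac12,\frac32]$.

The rates $[h_{q,l}]$ differ by at most $|\xi_q-\gamma_q|/6$. By \eqref{eq:back}, this is at most $18^{q-p+1}/6\le2^{q-p}$ for a step in cycle $p$, and it is zero for the closing step.

\emph{Earlier stages.} Let $A\in[\frac12,\frac32]$ be the rate of the vector $a_0$ of stage $r$. The differences created by the last two steps of stage $r-1$ are retired, so in that stage $\gamma_P=\xi_P=A$. By \eqref{eq:back}, $\gamma_q=\xi_q=A$ for every $q$. So all the $h_{q,l}$ of stage $r-1$ have rate $A$, each gradient of that stage has rate $A$ or $3A/2$, and its vector $a_0$ has rate $3A/2$. Repeating the argument for stages $r-2,r-3,\dots$ completes the proof of (a), (c) and (d).
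\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Write $S=S_{ij}$, and let $I$ be the interval of steps over which $S$ is summed.

\emph{The first estimate.} If $i>j$, then \eqref{eq:D} and Lemma~\ref{lem:rates}(a) give $D_{ij}\ge S/4$. Let $i<j$. By Lemma~\ref{lem:rates}(b), the rate $[g_j]_k$ can be positive only at steps $a_p$ and $b_p$ for which the step $c_p$ also belongs to $I$. These two steps contribute at most $6u+3u$ to $\sum_k\sigma_k[g_j]_k$. That is one eighth of the value $72u$ attached to the step $c_p$. Hence $D_{ij}\ge S/4-S/8$.

\emph{The second estimate.} In stage $0$, the increments $\nu_{p+1}-\nu_p\in F_p$ are orthogonal to each other and to $\nu_1$. By \eqref{eq:split} and \eqref{eq:linear}, each has norm at most $7\sqrt{3t}$. So
\[
\|\nu_p\|^2\le8+147tP=596 .
\]
Also $\|h_{p,l}-\nu_p\|^2\le12/K\le6$ and $\|c_p-\nu_p\|^2\le75t\le75$. Thus every gradient of stage $r$ has norm at most $38\cdot2^{-r}$.

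Let $r$ be the stage of the first step in $I$. If $I$ contains a step that is not a decoy, then the first such step lies in stage $r$. In that case $S\ge4^{-r}K^{-2}$, while $\|g_i-g_j\|^2\le76^2\cdot4^{-r}$. Otherwise $g_i$ and $g_j$ are among $h_{p,1},\dots,h_{p,K+1}$ for a single $p$. In that case $S\ge4^{-r}K^{-3}$, while $\|g_i-g_j\|^2\le4^{-r}\cdot48/K$. The estimate holds in both cases.

\emph{The third estimate.} We bound the components of $\Delta=\sum_{k\in I}s_k$ block by block. We use twice the inequality
\begin{equation}\label{eq:young}
\sum_q\Big(\sum_{p\ge q}\theta^{p-q}z_p\Big)^2\le\frac1{(1-\theta)^2}\sum_pz_p^2\qquad(0<\theta<1),
\end{equation}
which is the triangle inequality in $\ell^2$ applied to shifts of $(z_p)$.

Consider the blocks $F_q$ of one stage, with $t$ denoting its scaled value. By \eqref{eq:split},
\[
\|\Pi_qs_k\|^2=\frac{\sigma_k^2}t\bigg(\sum_l\omega_l[h_{q,l}]_k^2-\Big(\sum_l\omega_l[h_{q,l}]_k\Big)^2\bigg).
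\]
The expression in parentheses is a variance. By Lemma~\ref{lem:rates}(c), $\|\Pi_qs_k\|\le2^{q-p}\sigma_k/\sqrt t$ if step $k$ lies in a cycle $p\ge q$ of this stage, and $\Pi_qs_k=0$ otherwise. Let $S_p$ be the part of $S$ that comes from cycle $p$. Since $S_p\le75u<19t$,
\[
\|\Pi_q\Delta\|\le\sum_{p\ge q}2^{q-p}\sqrt{19S_p}.
\]
By \eqref{eq:young}, the blocks $F_q$ of all stages together contribute at most $76S$ to $\|\Delta\|^2$.

Now consider the block $E$ of stage $r'$, which has the orthogonal basis $a_0,b_0,c_0$ with norms $2^{-r'}$. Steps of earlier stages have no component in it. By Lemma~\ref{lem:rates}(d), a step $k$ of stage $r\ge r'$ has a component in it of norm at most
\[
\sqrt3\,2^{r'}(3/2)^{r-r'+1}\sigma_k\le3\,(3/4)^{r-r'}\,2^r\sigma_k .
\]
Let $S^{(r)}\le100\cdot4^{-r}$ be the part of $S$ that comes from stage $r$, so that $2^rS^{(r)}\le10\sqrt{S^{(r)}}$. The component of $\Delta$ in this block then has norm at most $30\sum_{r\ge r'}(3/4)^{r-r'}\sqrt{S^{(r)}}$. By \eqref{eq:young}, the blocks $E$ together contribute at most $14400S$. Adding the two contributions finishes the proof.
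\end{proof}

\subsection{A Determinant Perspective on the Slowdown}

The two parts of a cycle play different roles. The gradient $b_p$ is half as large again as its neighbors and points in almost the same direction. The resulting differences make $B_k$ record a curvature of order $L$ along $\nu_{p+1}$, at the price of a decrease in $f$ of order $1/\kappa$. This keeps BFGS from speeding up along the direction of progress, and it accounts for a factor $\kappa$ in the iteration count.

The decoys account for the remaining factor $\sqrt\kappa$. A decoy differs from $\nu_p$ by a vector of squared norm about $K/\kappa$, in a block where $B_k$ is still the identity. BFGS spends a step on each of them. Smoothness forces that step to decrease $f$ only by about $K/\kappa^2$. So $K\approx\sqrt\kappa$ decoys cost no more than the rest of the cycle.

Each decoy has step size $\alpha_k=1/(12K^2)$ and multiplies $\det B_k$ by $12K^2$, which is of order $\kappa$. The determinant cannot grow much faster than this on average, which limits the possible slowdown. The next result is the argument of \cite{Pow76,BN89}, restricted to the span of the gradients so that the dimension drops out.

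\begin{thm}[Dimension-free upper bound]\label{thm:upper}
Let $f\in\mathcal S^1_{\mu,L}(\R^n)$ and $B_0=\lambda I$ with $0<\lambda\le L$. If the steps of BFGS satisfy \eqref{eq:wolfe}, then for all $T\ge1$,
\[
f(x_T)-f(x^\star)\le\bigg(1-\frac{2\eta_1(1-\eta_2)}{3\kappa\,(1+L/\lambda)^{1+1/T}}\bigg)^T\big(f(x_0)-f(x^\star)\big).
\]
\end{thm}

\begin{proof}
We may assume that $g_k\ne0$ for $k<T$. Let $\tau_k=g_k^\top B_k^{-1}g_k$. The matrix $B_T-\lambda I$ has its range in $\operatorname{span}(g_0,\dots,g_T)$, a space of dimension $d\le T+1$. Since $\|y_k\|^2\le L\ip{y_k}{s_k}$, the trace of $B_T$ on this space is at most
\[
\lambda d+TL-\sum_{k<T}\|g_k\|^2/\tau_k .
\]
This trace is positive, so $\sum_{k<T}\|g_k\|^2/\tau_k\le3TL$. The inequality of arithmetic and geometric means also gives
\[
\frac{\det B_T}{\det B_0}\le\Big(1+\frac{TL}{\lambda d}\Big)^d\le\Big(1+\frac L\lambda\Big)^{T+1}.
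\]
On the other hand, $\det B_{k+1}/\det B_k=\ip{y_k}{s_k}/s_k^\top B_ks_k\ge(1-\eta_2)/\alpha_k$, by the second Wolfe condition. So the geometric mean of the $\alpha_k$ is at least $(1-\eta_2)(1+L/\lambda)^{-1-1/T}$.

By the first Wolfe condition and $\|g_k\|^2\ge2\mu(f(x_k)-f(x^\star))$, step $k$ removes a fraction $\rho_k\ge2\mu\eta_1\alpha_k\tau_k/\|g_k\|^2$ of the error. The geometric mean $\bar\rho$ of the $\rho_k$ is therefore at least the fraction in the statement. Finally, $\prod_{k<T}(1-\rho_k)\le(1-\bar\rho)^T$.
\end{proof}

When $\lambda$ is comparable to $\mu$, the worst-case exponent of $\kappa$ for BFGS with Wolfe steps thus lies between $3/2$ and $2$.

\section{Secant Methods for Convex Functions}\label{sec:plane}

A quasi-Newton method uses a symmetric invertible matrix that satisfies the secant equation $B_ks_{k-1}=y_{k-1}$. After an exact line search, its direction $d_k=-B_k^{-1}g_k$ satisfies $\ip{d_k}{y_{k-1}}=-\ip{g_k}{s_{k-1}}=0$.

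Accordingly, call a method a \emph{secant method} if it minimizes $f$ exactly along lines, its first direction is parallel to $g_0$, and each later direction is nonzero and orthogonal to $y_{k-1}$. This covers BFGS and DFP with $B_0=\lambda I$ for any $\lambda>0$. It also covers limited-memory BFGS with any memory and any scalar scaling, and the Polak--Ribi\`ere and Hestenes--Stiefel conjugate gradient methods.

\begin{thm}[No secant method accelerates]\label{thm:plane}
For every $L>0$ and every integer $N\ge1$, there are $f\in\mathcal F^1_L(\R^2)$ and $x_0\in\R^2$ such that every secant method satisfies
\[
f(x_N)-f(x^\star)\ge\frac{L\|x_0-x^\star\|^2}{800\,(N+1)}>0 .
\]
\end{thm}

\begin{proof}
The iterates will travel around a slowly shrinking hexagon. Rescaling $f$ does not affect them, so we may take $L=8(N+1)$. Put $\delta=4/L\le1/4$.

For $1\le k\le N+1$, let $g_k$ be the unit vector at angle $(k-1)\pi/3$, and let $f_k=1-(k-1)\delta\in[\frac12,1]$. For $1\le k\le N$, define $x_k$ by
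\[
\ip{g_k}{x_k}=f_k,\qquad\ip{g_{k+1}}{x_k}=f_{k+1}.
\]
Add the two triples
\[
(x_0,g_0,f_0)=\big((1,-8/\sqrt3),\,(0,-\sqrt3),\,5\big),\qquad(x_\star,g_\star,f_\star)=(0,0,1/4).
\]

We claim that, for indices in $\{0,\dots,N,\star\}$, $D_{ij}=0$ if $g_i=g_j$ and $D_{ij}\ge\delta$ otherwise. For $i,j\ge1$ we have $D_{ij}=f_i-\ip{g_j}{x_i}$. As $j-i$ runs through $0,\dots,5$ modulo $6$, the inner product takes the values
\[
f_i,\quad f_{i+1},\quad-\delta,\quad-f_i,\quad-f_{i+1},\quad\delta .
\]
This proves the claim for these pairs, and it shows that $\|x_i\|\le2/\sqrt3$. For the remaining pairs, with $i,j\ge1$,
\[
D_{0j}\ge\tfrac12,\qquad D_{i0}\ge\tfrac32,\qquad D_{\star j}=\tfrac14,\qquad D_{i\star}\ge\tfrac14,\qquad D_{\star0}=\tfrac{13}4,\qquad D_{0\star}=\tfrac{19}4 .
\]
Since $\|g_i-g_j\|^2<8$, we obtain $D_{ij}>\|g_i-g_j\|^2/(2L)$ whenever $g_i\ne g_j$.

Let $f$ be the convex conjugate of the $(1/L)$-strongly convex function
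\[
\psi(g)=\max_i\Big\{\ip{g}{x_i}-f_i+\frac1{2L}\|g-g_i\|^2\Big\}.
\]
Then $f\in\mathcal F^1_L(\R^2)$. At $g=g_j$, the maximum is attained exactly by the indices $i$ with $g_i=g_j$. Hence $f(x_j)=f_j$, and the set where $\nabla f=g_j$ is
\[
X_j=\partial\psi(g_j)=\operatorname{conv}\{x_i:g_i=g_j\}.
\]
In particular, $x^\star=0$. For $j\ge1$, the points $x_i$ with $g_i=g_j$ depend affinely on $f_i=\ip{g_j}{x_i}$. So $X_j$ is a point or a segment on which $\ip{g_j}{\cdot}$ is injective.

Now $g_0\perp g_1$, $y_0=2g_2$, and $y_{k-1}=g_{k+1}$ for $k\ge2$. A secant method that has visited $x_0,\dots,x_k$, with $k<N$, therefore searches the line $\ip{g_{k+1}}{x}=f_{k+1}$. The point $x_{k+1}$ lies on this line and minimizes $f$ there. Any other minimizer would lie on the same supporting plane of $f$. It would then belong to $X_{k+1}$, and so it would equal $x_{k+1}$. Thus the method generates $x_1,\dots,x_N$. It remains to note that $f(x_N)-f(x^\star)\ge1/4$ and $L\|x_0\|^2\le184(N+1)$.
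\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{The Broyden Class and Other Initial Matrices}

Dixon \cite{Dix72} proved that, with exact line searches and the same $x_0$ and $B_0$, all updates in the convex Broyden class generate the same iterates. The lower bound of Theorem~\ref{thm:main} therefore holds for this whole class, including the DFP method.

The iterates of BFGS are also unchanged when $f$ and $B_0$ are multiplied by the same positive number. Applying Theorem~\ref{thm:main} with condition number $L/(\mu_0\lambda)$ gives the following.

\begin{coro}
Let $\mu/\mu_0\le\lambda\le L/(\mu_0\kappa_0)$ and $\epsilon\le1/200$. On some function in $\mathcal S^1_{\mu,L}$, BFGS with $B_0=\lambda I$ and exact line search needs $\Omega\big((L/\lambda)^{3/2}\log(1/\epsilon)\big)$ iterations to reach relative error $\epsilon$.
\end{coro}

In this range, BFGS fails to accelerate once $L/\lambda\gg\kappa^{1/3}$, and it falls behind gradient descent once $L/\lambda\gg\kappa^{2/3}$.

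\subsection{A Slower Sublinear Rate}

Measured by smoothness alone, the example of Section~\ref{sec:strong} is also slower than the $O(1/k)$ rate of gradient descent.

\begin{coro}
There is an absolute constant $c>0$ such that, for every $N\ge1$, there are $L$, $n$ and $f\in\mathcal F^1_L(\R^n)$ on which BFGS with $B_0=I$ and exact line search satisfies
\[
f(x_N)-f(x^\star)\ge\frac{c\,L\|x_0-x^\star\|^2}{N^{2/3}}>0 .
\]
\end{coro}

\begin{proof}
Use one stage, with $K=\max(2,\lceil N^{1/3}\rceil)$. Then $N<m$, so the error at step $N$ is at least $1/4$. We have $L=10^5K^2$, and $\|x_0-x^\star\|^2\le15000\cdot100$ by Lemma~\ref{lem:est}.
\end{proof}

\section{Discussion}\label{sec:disc}

Gradient differences do not produce acceleration merely by carrying curvature information. Nesterov's method uses the latest difference with a fixed weight, as a damping term. BFGS treats every difference as a measurement of one underlying matrix. A nonquadratic function can supply measurements that are all consistent with convexity and that still hold the method below the speed of gradient descent.

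Several questions are left open. First, Theorems~\ref{thm:main} and~\ref{thm:upper} do not determine the exact exponent in $[3/2,2]$. Second, Theorem~\ref{thm:main} relies on an initial matrix that underestimates the largest curvature, as $B_0=I$ and the Shanno--Phua scaling both can. If $L$ is known and $B_0=LI$, then Theorem~\ref{thm:upper} gives $O(\kappa\log(1/\epsilon))$ iterations. For that choice, and for limited-memory BFGS, we rule out acceleration on convex functions (Theorem~\ref{thm:plane}), but we do not prove a matching strongly convex bound.

Third, our runs use exact line searches. Those of Section~\ref{sec:strong} are also valid Wolfe runs, but a particular inexact line search may select other steps. Finally, the dimension in Theorem~\ref{thm:main} is comparable to the number of iterations. It would be interesting to know how the worst case of BFGS depends on $\kappa$ when the dimension is fixed.

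\end{document}
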